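\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oH}{{\mathbb H}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\oT}{{\mathbb T}}
\newcommand{\oO}{{\mathbb O}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ev}{\operatorname{ev}}

\numberwithin{equation}{section}
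\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Instantons, Darboux coordinates, and hyperk\"ahler quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D21, 53C07, 53C26, 53C28}

\begin{abstract}
We show that the moduli space of framed instantons on $\oR^4$, for any compact simple gauge group and any charge, is, outside a subset of codimension at least two, a hyperk\"ahler quotient of an open subset of a finite-dimensional flat space. The exceptional groups are included. The flat metric is indefinite and the group by which we divide is solvable. This follows from a general theorem which produces such quotients from rational Darboux coordinates on a twistor space.
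\end{abstract}

\maketitle

The ADHM construction presents the moduli space of framed instantons on $\oR^4$ with a classical gauge group as a hyperk\"ahler quotient of an open subset of a finite-dimensional quaternionic vector space \cite{ADHM,Don,Mac}. It is an old problem to find such a description for $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ (see \cite[\S4.3]{Tach}). To our knowledge none has been given, even in charge $1$. Similarly, Kronheimer's metrics on nilpotent orbits \cite{Kr} are known to be finite-dimensional quotients when the Lie algebra is classical \cite{KS}.

Bielawski and Peternell \cite{BP} found that a different moduli space, that of cohomologically stable space curves of genus $0$, becomes a quotient of a flat space once one allows an indefinite metric and a nonreductive group. Their proof rests on a description of these curves by commuting matrix polynomials. We show here that the phenomenon is much more general, and that it includes instantons.

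Our main result (Theorem \ref{main}) is the following. \emph{For every compact simple group $G$ and every charge $k$, the framed instanton moduli space $\sM_{G,k}$ with its $L^2$-metric is, outside a closed subset of codimension at least $2$, a hyperk\"ahler quotient of an open subset of a flat space $\oH^{N,N}$ by a solvable group of affine transformations.} Thus generic $G$-instantons, together with the metric on their moduli space, are described by finitely many quadratic moment map equations. The quotient is one in the strict sense of \cite{HKLR}: the action is free and proper, and the metric is nondegenerate on the orbits. Unlike the ADHM construction, ours is not canonical, and we do not obtain every instanton (see Remark \ref{limits}).

We deduce this from a general criterion (Theorem \ref{general}). The same conclusion holds for any connected pseudo-hyperk\"ahler manifold whose twistor space is algebraic and has birational Darboux coordinates $p_i,q_i$ such that $\sum p_i\,dq_i$ is a differential of the second kind. The criterion applies also to even nilpotent orbits, and to those of height $2$, in any simple Lie algebra (Theorem \ref{orbits}).

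The idea of viewing a twistor space as a family of twisted cotangent bundles comes from the Legendre transform constructions \cite{HKLR,LR}. Bielawski \cite{Bie} interpreted these, as well as the metrics on semisimple orbits, as quotients by bundles of groups over $\oP^1$. What we have to achieve in addition is that the group is constant and the ambient space flat. A result of the same kind for real symplectic manifolds is due to Gotay and Tuynman \cite{GT}. On the holomorphic side, Darboux-type charts on instanton spaces of charge $1$ and $2$ are used in \cite{BMR,BMPR}, and cotangent models of nilpotent orbits are studied in \cite{FL,Jia}. These four papers do not deal with the metric.

The paper is organised as follows. In \S1 we explain when a fibrewise symplectic quotient of twistor spaces gives a hyperk\"ahler quotient. In \S2 we show that reductions of cotangent bundles of intersections of quadrics are of this form, and in \S3 we construct such quadrics from Darboux coordinates. Section 4 obtains Darboux coordinates from actions of the multiplicative group, and \S5 treats instantons.

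\begin{remark}
Unless stated otherwise, varieties, groups, bundles and sections are defined over $\oR$. We write $C$ for the conic without real points, i.e.\ $\oP^1$ with the antipodal map, and $K$ for its function field. The line bundles on $C$ are the $\sO(l)$ with $l$ even. A vector bundle on $C$ has \emph{type} $l$ if its complexification is a sum of copies of $\sO_{\oP^1}(l)$. For a variety $Y$ smooth over $C$, tangent bundles and differentials are taken along the fibres. We denote by $T^\ast Y(2)$ the total space of $T^\ast Y\otimes\sO(2)$ and by $\vartheta$ its tautological $\sO(2)$-valued $1$-form.
\end{remark}

\section{Twistor spaces and solvable quotients}

\begin{definition}
An \emph{algebraic twistor space} is a geometrically irreducible variety $Z$, smooth of relative dimension $2n$ over $C$, with an $\sO(2)$-valued symplectic form $\omega$ along the fibres. A \emph{twistor line} is a section $\ell$ of $Z\to C$ whose normal bundle $\sN_\ell$ has type $1$.
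\end{definition}

By \cite[\S3(F)]{HKLR}, twistor lines form a pseudo-hyperk\"ahler manifold $M(Z)$ of dimension $4n$. Its tangent space at $\ell$ is $H^0(C,\sN_\ell)$, and its three K\"ahler forms are the components of
\begin{equation}\label{forms}
(X,X')\mapsto\omega(X,X')\in H^0(C,\sO(2))\simeq\oR^3.
\end{equation}
These forms determine the metric and the complex structures. The evaluation map $M(Z)\times C(\cx)\to Z(\cx)$ is a real-analytic local diffeomorphism.

Fix a nonempty connected open subset $M$ of $M(Z)$. The lines in $M$ which meet a given closed subvariety of $Z$ form a closed subanalytic subset of $M$. We call the subvariety \emph{negligible} if this subset has codimension at least $2$. Its complement in $M$ is then dense and connected. For a prime divisor $D\subset Z$, let $l_D$ be the degree of $\sO(D)$ on the lines in $M$. It is even and nonnegative.

\begin{lemma}\label{negligible}
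Subvarieties of codimension at least $2$, and prime divisors with $l_D=0$, are negligible.
\end{lemma}
\begin{proof}
In the first case the preimage in $M\times C(\cx)$ has real codimension at least $4$, so its projection to $M$ has codimension at least $2$. In the second case a line meeting $D$ lies in $D$. The preimage of $D$, which has codimension $2$, is therefore the product of its projection with $C(\cx)$.
\end{proof}

By a \emph{split solvable group} we mean $H=\oT\ltimes H_u$, where $\oT=\Gm^r$ and $H_u$ is unipotent. We use the same letter for its group of real points.

\begin{definition}\label{solvable}
A pseudo-hyperk\"ahler manifold is a \emph{solvable quotient} if it is isomorphic to a hyperk\"ahler quotient $(\mu^{-1}(0)\cap U)/H$, where:
\begin{itemize}
\item[(i)] $H$ is a split solvable group acting on some $\oH^{N,N}$ by affine hyperk\"ahler automorphisms, with an equivariant moment map $\mu$;
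\item[(ii)] $U$ is an $H$-invariant open subset of $\oH^{N,N}$;
\item[(iii)] $H$ acts freely and properly on $\mu^{-1}(0)\cap U$, and the metric is nondegenerate on the orbits in this set.
\end{itemize}
\end{definition}

Condition (iii) implies that $\mu$ is a submersion along $\mu^{-1}(0)\cap U$, so that the quotient has dimension $8N-4\dim H$.

Let $\sB$ be a vector bundle of type $1$ on $C$. Then $\sV=T^\ast\sB(2)=\sB\oplus\sB^\ast(2)$, with the form $d\vartheta$, is the twistor space of the flat manifold $V=H^0(C,\sV)$. Since $H^0(C,\sB)$ is an isotropic subspace of half the dimension, $V\simeq\oH^{N,N}$.

\begin{proposition}\label{sections}
Let a split solvable group $H$ act on $\sV$ by affine symplectic bundle automorphisms, with an equivariant moment map $\nu:\sV\to\h^\ast\otimes\sO(2)$. Suppose that an invariant open subscheme $\sP$ of $\nu^{-1}(0)$ is a principal $H$-bundle over $Z$, that $d\vartheta|_{\sP}$ is the pullback of $\omega$, and that the $\oT$-bundle $\sP/H_u$ is trivial on the lines in $M$. Then $M$ is a solvable quotient.
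\end{proposition}
\begin{proof}
The group $H$ acts on $V$ with the hyperk\"ahler moment map $\mu(v)=\nu\circ v$. Let $L$ be the set of sections of $\sP\to C$ lying over lines in $M$. It is open and invariant in $\mu^{-1}(0)$, hence of the form $\mu^{-1}(0)\cap U$. Since $H^1(C,\sO)=0$, any $H_u$-bundle on $C$ is trivial, and so $\sP$ is trivial on every $\ell\in M$. Morphisms from $C$ to $H$ are constant. Therefore $L\to M$ is surjective and each of its fibres is a free $H$-orbit.

Let $v\in L$ lie over $\ell$. Along $v$ we have the complex
$$\h\otimes\sO\longrightarrow\sV\stackrel{d\nu}{\longrightarrow}\h^\ast\otimes\sO(2).$$
The first map is injective on every fibre, and the second is its transpose. Thus $\sK=\Ker d\nu$ is a subbundle, $\Ker d\mu_v=H^0(\sK)$, and there is an exact sequence
\begin{equation}\label{KN}
0\to\h\otimes\sO\to\sK\to\sN_\ell\to0.
\end{equation}

Suppose that a fundamental vector $X_\xi$ at $v$ is orthogonal to the orbit. The K\"ahler forms vanish on the orbit, so the quaternionic span of $X_\xi$ is orthogonal to that of every fundamental vector. In particular it lies in $\Ker d\mu_v$. After complexifying, write $\sV=S\otimes\sO(1)$ and $X_\xi=a_0\zeta_0+a_1\zeta_1$, where $a_i\in S$ and $\zeta_0,\zeta_1$ is a basis of $H^0(\sO(1))$. The complexified quaternions act as the full endomorphism algebra of $H^0(\sO(1))$. Hence all $a_i\zeta_j$ lie in $H^0(\sK)$, i.e.\ $a_i\in H^0(\sK(-1))$. By \eqref{KN}, $H^0(\sK(-1))$ injects into $H^0(\sN_\ell(-1))$, and
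$$H^0(\sN_\ell(-1))\otimes H^0(\sO(1))\simeq H^0(\sN_\ell).$$
Since $X_\xi$ maps to zero in $H^0(\sN_\ell)$, we obtain $a_0=a_1=0$. Thus the metric is nondegenerate on the orbits, and $L$ is a manifold with tangent space $H^0(\sK)$.

The sequence \eqref{KN} now shows that $L\to M$ is a submersion. It is therefore a principal $H$-bundle, and the action on $L$ is proper. By \eqref{forms}, the K\"ahler forms of $V$ restrict on $L$ to the pullbacks of those of $M$.
\end{proof}

\section{Cotangent bundles and quadrics}

Let $e:\sW\to\sE$ be a fibrewise polynomial map of vector bundles on $C$. We write $Y(e)$ for the open subscheme of $e^{-1}(0)$ on which $de$ is surjective. It is smooth over $C$.

\begin{definition}
A \emph{quadratic model} consists of:
\begin{itemize}
\item[(i)] two sums $\sW,\sE$ of line bundles of positive degree on $C$;
\item[(ii)] a split solvable group $H_0=\oT\ltimes A$, acting by affine bundle automorphisms on $\sW$ and by linear ones on $\sE$;
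\item[(iii)] an equivariant polynomial map $e:\sW\to\sE$ of degree at most $2$;
\item[(iv)] an $H_0$-invariant linear map $c:\h_0\to H^0(C,\sO(2))$.
\end{itemize}
Its \emph{level set} is $\sP_0=\{\beta\in T^\ast Y(e)(2);\ \beta(X_\xi)=c(\xi)\ \text{for all $\xi\in\h_0$}\}$.
\end{definition}

The degrees occurring in $\sW$ and $\sE$ are arbitrary, whereas on a flat twistor space the coordinates have degree $1$ and the moment map has degree $2$. We correct this by means of the standard (Beilinson) resolutions on $\oP^1$.

\begin{proposition}\label{quadrics}
Suppose that an invariant open subscheme $\hat Z$ of $\sP_0$ is a principal $H_0$-bundle over $Z$, that $d\vartheta|_{\hat Z}$ is the pullback of $\omega$, and that $\hat Z/A$ is trivial on the lines in $M$. Then $M$ is a solvable quotient.
\end{proposition}
\begin{proof}
Put $\sW'=H^0(\sW(-1))\otimes\sO(1)$ and $E=H^0(\sE(-2))$. The first bundle is real, since both factors are quaternionic. Evaluation gives exact sequences
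$$0\to W_0\otimes\sO\to\sW'\stackrel{\ev}{\longrightarrow}\sW\to0,\qquad 0\to\sS\to E\otimes\sO(2)\to\sE\to0,$$
where $W_0$ is a vector space and $\sS$ has type $1$. Linear automorphisms of $\sW$ and $\sE$ act on these sequences.

Let $H_1$ be the group of pairs $(h,h')$, where $h\in H_0$ and $h'$ is an affine automorphism of $\sW'$ which covers $h$ and whose linear part is induced by that of $h$. Since $H^0(\sW')\to H^0(\sW)$ is surjective, $H_1$ is an extension of $H_0$ by the group $W_0$ of translations.

The bundle $\operatorname{Sym}^j(\sW')^\ast\otimes\sS$ has type $1-j$. Its $H^1$ vanishes for $j\leq2$, so $e\circ\ev$ lifts to a polynomial map $e':\sW'\to E\otimes\sO(2)$ of degree at most $2$. Its $H^0$ vanishes for $j=2$, so the map $w\mapsto he'(w)-e'(h'w)$, which takes values in $\sS$, is affine. Set $\sB=\sW'\oplus\sS$ and
$$f:\sB\to E\otimes\sO(2),\qquad f(w,v)=e'(w)+v.$$
The formula
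$$(w,v)\mapsto\bigl(h'w,\ hv+he'(w)-e'(h'w)\bigr)$$
gives the unique lift of $h'$ to $\sB$ for which $f$ is equivariant. It therefore defines an affine action of $H_1$ on $\sB$. The scheme $f^{-1}(0)$ projects isomorphically onto $\ev^{-1}(e^{-1}(0))$, and $df$ is surjective exactly where $de$ is. Thus $Y(f)$ is a principal $W_0$-bundle over $Y(e)$.

Now let $H=H_1\ltimes E^\ast$ act on $\sV=T^\ast\sB(2)$, with $H_1$ acting by cotangent lifts and $\phi\in E^\ast$ by $(b,\beta)\mapsto(b,\beta-d\langle\phi,f\rangle_b)$. The bundle $\sB$ has type $1$, the group $H$ is split solvable, and the action is affine because $f$ is quadratic. An equivariant moment map is
$$\langle\nu(b,\beta),(\xi,\phi)\rangle=\beta(X_\xi)-c(\xi)+\langle\phi,f(b)\rangle,\qquad\xi\in\h_1,\ \phi\in E^\ast,$$
where $c$ has been pulled back to $\h_1$.

Restriction of covectors makes $\sV|_{Y(f)}$ a principal $E^\ast$-bundle over $T^\ast Y(f)(2)$. The moment map equations for $W_0$ say that the restricted covector is pulled back from $Y(e)$, and the remaining equations say that it comes from $\sP_0$. Hence the part of $\nu^{-1}(0)$ lying over $Y(f)$ is a principal bundle over $\sP_0$ for the unipotent group $\Ker(H\to H_0)$, and the projection respects the tautological forms. The preimage of $\hat Z$ satisfies the assumptions of Proposition \ref{sections}.
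\end{proof}

\section{Rational Darboux coordinates}

We say that a rational function or form is regular \emph{along} a prime divisor if it is regular at its generic point.

\begin{definition}
\emph{Rational Darboux coordinates} on an algebraic twistor space $Z$ are rational functions $q_1,\dots,q_n$ and rational sections $p_1,\dots,p_n$ of $\sO(2)$ such that $(q,p):Z\dashrightarrow\sO^{\oplus n}\oplus\sO(2)^{\oplus n}$ is birational and
$$\omega=d\theta,\qquad\theta=\sum p_i\,dq_i.$$
They are \emph{of the second kind} if for every prime divisor $D\subset Z$ there is a rational section $F_D$ of $\sO(2)$ on $Z$ such that $\theta+dF_D$ is regular along $D$.
\end{definition}

\begin{theorem}\label{general}
Let $Z$ be an algebraic twistor space with rational Darboux coordinates of the second kind, and let $M$ be a connected open subset of $M(Z)$. Then the complement in $M$ of a closed subset of codimension at least $2$ is a solvable quotient.
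\end{theorem}

We cannot simply discard the divisors on which the coordinates degenerate, because in general every twistor line meets them. Instead we shall modify the space of the $q_i$ until it yields a quadratic model. In the course of the proof we delete finitely many negligible subvarieties from $Z$, and the lines meeting them from $M$, without changing the notation.

\subsection{The space of leaves}
Let $\sF\subset TZ$ be the saturated subsheaf annihilated by the $dq_i$. By Lemma \ref{negligible} we may assume that it is a subbundle.

\begin{lemma}\label{transverse}
If a prime divisor $D$ is not tangent to $\sF$, then the $p_i$ and $q_i$ are regular along $D$, and the $dq_i$ are independent at its generic point.
\end{lemma}
\begin{proof}
A vector field transverse to $D$ increases the order of any pole along $D$. Since $\sF$ annihilates the field $K(q)$, the nonzero elements of this field are units along $D$. Thus $K(q)$ embeds in the function field of $D$, and the $dq_i$ are independent already on $D$. Trivialise $\sO(2)$ over $K$. The Hamiltonian vector fields $\partial/\partial p_i$ of the $q_i$ are then regular along $D$ and span $\sF$, so one of them is transverse to $D$. Since $\partial p_j/\partial p_i$ is constant, no $p_j$ has a pole along $D$.
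\end{proof}

Let $\Sigma$ consist of the finitely many prime divisors for which the conclusion of the lemma fails, together with the components of one fibre of $Z\to C$. All of them are tangent to $\sF$. After deleting negligible subvarieties, we may assume that they are pairwise disjoint and have $l_D>0$. At least one component of the fibre remains, so $r=|\Sigma|>0$. We also fix a section $\lambda\in H^0(C,\sO(2))$ which does not vanish identically on any $D\in\Sigma$.

Let $\oT=\Gm^r$. As in the Cox construction, let $\tilde Z\to Z$ be the principal $\oT$-bundle defined by the line bundles $\sO(D)\otimes\sO(-l_D)$, $D\in\Sigma$. It is trivial on the lines in $M$. We call a $\oT$-semi-invariant section of $\sO(l)$ on $\tilde Z$ a \emph{homogeneous function of weight $l$}. The canonical section of $\sO(D)$ is a homogeneous function $t_D$ of weight $l_D$, which vanishes simply on the preimage $\tilde D$ of $D$.

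Locally $t_D=\tau_Df_D$, where $f_D$ is an equation of $D$ and $\tau_D$ is a fibre coordinate. For a local section $v$ of $\sF$, the vector field
$$v-\sum_D\frac{v(f_D)}{f_D}\,\tau_D\frac{\partial}{\partial\tau_D}$$
is regular, and it is the unique lift of $v$ annihilating all the $t_D$. These lifts form a subbundle $\tilde\sF\subset T\tilde Z$.

A finite collection $y=(y_i)$ of homogeneous functions of positive weights $l_i$ is an equivariant map from $\tilde Z$ to $\sW=\bigoplus\sO(l_i)$. A \emph{homogeneous polynomial} on $\sW$ is a polynomial in the $y_i$, with coefficients in $\bigoplus_lH^0(C,\sO(l))$, which has a definite weight and $\oT$-character. We call $(y,e)$ a \emph{chart} if:
\begin{itemize}
\item[(a)] the $y_i$ are annihilated by $\tilde\sF$, and they include all the $t_D$ as well as the products of $q_1,\dots,q_n$ with some monomial in the $t_D$;
\item[(b)] $e$ is a collection of homogeneous polynomials of positive weights, and $y$ maps $\tilde Z$ to $Y=Y(e)$;
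\item[(c)] $dy:T\tilde Z/\tilde\sF\to y^\ast TY$ is an isomorphism away from the divisors $\tilde D$.
\end{itemize}

\begin{proposition}\label{chart}
After deleting a negligible subvariety, there is a chart for which the map in {\rm(c)} is an isomorphism everywhere.
\end{proposition}
\begin{proof}
The argument is modelled on N\'eron's smoothening \cite[Ch.~3]{BLR}. The functions listed in (a), with a sufficiently high monomial and no equations, form a chart. Given any chart, let $\delta_D$ be the order of vanishing along $\tilde D$ of the determinant of the map in (c). It is enough to show that a positive $\delta_D$ can be lowered without changing the others.

In the rest of this proof tangent spaces and differentials are absolute, rather than relative to $C$. This does not affect the determinant. Write $t=t_D$ and let $\Gamma\subset Y$ be the closure of $y(\tilde D)$. At a general point of $\tilde D$ the image of $dy$ contains $T\Gamma$, by generic smoothness. It also contains a vector on which $dt\neq0$, whereas $dt$ vanishes on $T\Gamma$. Since $\delta_D>0$, the map $dy$ is not surjective there, and so $\Gamma$ has codimension at least $2$ in $Y$.

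As $\Gamma$ is $\oT$-invariant, there is a homogeneous polynomial $f$ vanishing on $\Gamma$ such that $df$ and $dt$ are independent on $Y$ at the generic point of $\Gamma$. Multiplying $f$ by a power of $\lambda$, we may assume that its weight exceeds $l_D$. Then $u=f(y)/t$ is a regular homogeneous function of positive weight, annihilated by $\tilde\sF$. We adjoin $u$ to $y$ and $f-tu$ to $e$. Let $Y'$ be the subscheme $f=tu$ of $Y\times_C\sO(l)$, where $l$ is the weight of $u$.

Where $t\neq0$, the projection $Y'\to Y$ is an isomorphism. Near a general point of $\Gamma$, complete $t,f$ to local coordinates $(t,f,w)$ on $Y$. Then $Y'$ is smooth, with local coordinates $(t,u,w)$, and the projection $(t,u,w)\mapsto(t,tu,w)$ has Jacobian $t$. Since the submersion $\tilde Z\to C$ factors through $Y'$, the map $Y'\to C$ is a submersion at the image of a general point of $\tilde D$. Hence (b) holds for the new data once we delete a proper closed subset of $D$. We obtain a chart in which $\delta_D$ has decreased by $1$.
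\end{proof}

We fix such a chart. The map $y:\tilde Z\to Y$ is then smooth, and $\tilde\sF$ is the tangent bundle of its fibres.

\subsection{Polar parts}
It remains to remove the poles of $\theta$. The polar part of $F_D$ is constant along the leaves, but it may be an algebraic, rather than a rational, function of $y$.

\begin{definition}
A \emph{polar term} along $D\in\Sigma$ is a triple $(s,a,P)$, where:
\begin{itemize}
\item[(i)] $s$ is a positive power of $t_D$;
\item[(ii)] $a$ is a rational homogeneous function, regular along $\tilde D$, with the same weight and character as $s$;
\item[(iii)] $P(x)=\sum_{i=0}^mP_i(y)x^i$ is a homogeneous polynomial, $x$ being given the weight and character of $s$;
\item[(iv)] in the local ring of $\tilde Z$ along $\tilde D$, $P(a)$ is divisible by $s$ and $P'(a)$ is a unit.
\end{itemize}
\end{definition}

\begin{lemma}\label{polar}
For each $D\in\Sigma$ there are finitely many polar terms $(s_j,a_j,P^j)$ along $D$ such that $F_D-\sum\lambda a_j/s_j$ is regular along $D$.
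\end{lemma}
\begin{proof}
Since $\theta$ vanishes on $\sF$, the derivatives of $F_D$ in the directions of $\sF$ are regular along $D$. We prove the statement for any $F$ with this property, by induction on the order $j$ of its pole. Suppose that $j>0$, and put $s=t_D^j$ and $a_0=sF/\lambda$.

The derivatives of $a_0$ in the directions of $\tilde\sF$ are divisible by $s$. Thus $a_0|_{\tilde D}$ is locally constant on the fibres of $y$, and hence algebraic over the function field of $y(\tilde D)$. Clearing denominators and taking a homogeneous component, we find a homogeneous $P$ such that $P(a_0)$ vanishes on $\tilde D$ and the leading coefficient of $P$ does not. If the degree of $P$ in $x$ is minimal, then $P'(a_0)$ is a unit along $\tilde D$.

Newton's iteration $a\mapsto a-P(a)/P'(a)$ preserves homogeneity. After finitely many steps it gives $a\equiv a_0\bmod t_D$ with $P(a)\equiv0\bmod s$. Differentiating this congruence, we see that $v(a)$ is divisible by $s$ for every local section $v$ of $\tilde\sF$. Therefore $F-\lambda a/s$, which is $\oT$-invariant, has the same property as $F$ and a pole of lower order.
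\end{proof}

We now attach a system of equations to a polar term $(s,a,P)$. Deleting a proper closed subset of $D$, we may assume that at every point of $\tilde D$ the functions $a$ and $P(a)/s$ are regular and $\lambda P'(a)\neq0$. Let $l$ and $w$ be the weights of $s$ and $P$. After multiplying $P$ by $\lambda$ we have $w>ml$. For $0\leq i\leq m-2$ define a positive integer $\epsilon_i$ by $2\epsilon_i=w-(i+2)l$.

Introduce variables $z,Q_0,\dots,Q_{m-2}$ of weight $l$, and variables $u_0,\dots,u_{m-1}$, where $u_i$ has weight $w-(i+1)l>0$. Put
$$Q(x)=P_m(y)x^{m-1}+\sum_{i=0}^{m-2}\lambda^{\epsilon_i}Q_ix^i,\qquad u(x)=\sum_{i=0}^{m-1}u_ix^i,$$
and consider the equation
\begin{equation}\label{det}
\det\begin{pmatrix}x-z&-u(x)\\ s&Q(x)\end{pmatrix}=P(x).
\end{equation}
Comparing the coefficients of $1,x,\dots,x^{m-1}$ gives $m$ equations of positive weight. We assign $\oT$-characters to the new variables so that these equations are homogeneous.

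The vector group $A$ with coordinates $(b,g_0,\dots,g_{m-2})$ acts on the matrix in \eqref{det} by subtracting $b$ times the second row from the first, and adding $g(x)=\sum\lambda^{\epsilon_i}g_ix^i$ times the first column to the second. Explicitly,
\begin{equation}\label{action}
z\mapsto z+bs,\qquad Q_i\mapsto Q_i+g_is,\qquad u\mapsto u+bQ-(x-z)g+bgs.
\end{equation}
This action preserves the equations and is normalised by $\oT$, which acts trivially on $b$. The powers of $\lambda$ have been inserted so that $b$ and the $g_i$ have weight $0$. Thus $A$ is a constant group acting by bundle automorphisms.

Let $Y_P\to Y$ be the space of solutions of \eqref{det} with $s\neq0$ or $\lambda Q(z)\neq0$. Let $Z_P\subset\tilde Z\times_YY_P$ be the subset where $s\neq0$ or $z=a$.

\begin{lemma}\label{bundle}
The equations \eqref{det} have rank $m$ on $Y_P$ with respect to $(z,Q_i,u_i)$. The set $Z_P$ is open and $\oT$-invariant, and it is a principal $A$-bundle over $\tilde Z$. The function $(z-a)/s$ is regular at the points of $Z_P$ lying over $\tilde D$.
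\end{lemma}
\begin{proof}
The linearisation of \eqref{det} is $-\dot zQ+(x-z)\dot Q+s\dot u$. If $s\neq0$, the last term gives all polynomials of degree less than $m$. If $\lambda Q(z)\neq0$, the middle term gives those vanishing at $z$, and the first term gives one which does not. Hence the rank is $m$, and $Y_P\to Y$ is smooth.

Where $s\neq0$, the variables $z,Q_i$ are arbitrary and determine $u$, so a fibre of $Y_P\to Y$ is a free $A$-orbit. Over a point of $\tilde D$ the equation reads $(x-z)Q=P$. Since $a$ is a simple root of $P$, we have $z=a$ if and only if $Q(a)\neq0$. Therefore $Z_P$ is open, and it is clearly $\oT$-invariant. On its fibre over such a point, $z$ and $Q$ are fixed and $u$ is arbitrary. The group acts by $u\mapsto u+bQ-(x-z)g$, which is simply transitive by the computation above. Thus $Z_P\to\tilde Z$ is smooth and all its geometric fibres are free orbits, so it is a principal bundle.

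Finally, setting $x=a$ in \eqref{det} gives $(a-z)Q(a)=P(a)-su(a)$, which proves the last statement.
\end{proof}

\begin{example}
If $m=1$, then \eqref{det} is the single equation $su_0-zP_1=P_0$, and $b$ translates $(z,u_0)$ by $b(s,P_1)$. This is the principal bundle with cocycle $-P_0/(sP_1)$ on the union of the sets $s\neq0$ and $P_1\neq0$.
\end{example}

\subsection{Proof of Theorem \ref{general}}
Take all the polar terms $(s_j,a_j,P^j)$ provided by Lemma \ref{polar}, for all $D\in\Sigma$. Let $\hat Y$ be the fibre product of the $Y_{P^j}$ over $Y$, let $\hat Z$ be that of the $Z_{P^j}$ over $\tilde Z$, and let $A$ now denote the product of the corresponding groups. Then $\hat Z$ is a principal bundle over $Z$ for $H_0=\oT\ltimes A$, and $\hat Z/A=\tilde Z$. The equivariant map $\hat y:\hat Z\to\hat Y$ is smooth, being the restriction of a base change of $y$ to an open subset, and $\Ker d\hat y$ projects isomorphically onto $\sF$.

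Adjoining a variable $y'$ together with an equation $y'=y_iy_j$ does not change $Y$. By doing this repeatedly, we can rewrite the original equations of $Y$, the $s_j$, and the coefficients of the $P^j$ as polynomials of degree at most $1$. All equations of $\hat Y$ are then at most quadratic, they still have maximal rank, and the action \eqref{action} is affine. We obtain a quadratic model, in which $\hat Y$ is an open subset of $Y(e)$, by setting $c=0$ on the Lie algebra of $\oT$ and $c=\lambda\sum b_j$ on that of $A$.

Consider the following $1$-form on $\hat Z$:
$$\hat\theta=\theta+\sum_jd(\lambda z_j/s_j).$$
It is regular away from the preimages of the divisors in $\Sigma$. Along the preimage of $D$ it differs from $\theta+dF_D$ by a regular form, owing to Lemmas \ref{polar} and \ref{bundle}. Hence it is regular everywhere. Under \eqref{action} the $\oT$-invariant function $z_j/s_j$ changes by $b_j$. Therefore $\hat\theta$ is $H_0$-invariant and $\hat\theta(X_\xi)=c(\xi)$. Moreover $\hat\theta$ vanishes on $\Ker d\hat y$. It thus defines an equivariant morphism
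$$\Phi:\hat Z\to\sP_0\subset T^\ast Y(e)(2),\qquad\Phi^\ast\vartheta=\hat\theta,$$
and $\Phi^\ast d\vartheta$ is the pullback of $\omega$.

We claim that $\Phi$ is an open embedding. The map $d\hat y$ is injective on the tangent spaces of $H_0$-orbits. Consequently, over a neighbourhood of $\hat y(\hat Z)$, $\sP_0$ is an affine bundle of rank $n$, and so it is smooth of the same dimension as $\hat Z$. A vector in $\Ker d\Phi$ lies in the kernel of $\Phi^\ast d\vartheta$, so it is tangent to an orbit, and hence it is zero. Thus $\Phi$ is \'etale.

At a general point of $\hat Z$, the value of $\hat y$ determines the $t_D$, the $q_i$ and all variables in \eqref{det}. The covector $\hat\theta$ then determines $\theta$, and hence the $p_i$. Since $(q,p)$ is birational, $\Phi$ is injective on a dense open subset. The claim follows from Zariski's main theorem, and the theorem follows from Proposition \ref{quadrics}.\hfill$\Box$

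\section{Interlude: actions of the multiplicative group}

We shall use the theorem of Bia\l ynicki-Birula \cite{BB} in the following form (see \cite{Hes} for arbitrary fields). Let $\Gm$ act on a smooth quasi-projective variety, and let $X_0$ be a component of the fixed locus along which all tangent weights are nonnegative. Then the attracting set of $X_0$ is open, and locally over $X_0$ it is equivariantly isomorphic to the normal bundle of $X_0$.

\begin{lemma}\label{BBlemma}
Let $(X,\omega)$ be a smooth irreducible quasi-projective symplectic variety over $K$, with an action of $\Gm$, generated by a vector field $\xi$, such that $t^\ast\omega=t^2\omega$. Suppose that the fixed locus has a $K$-rational component $X_0$ along which all tangent weights lie in $\{0,1,2\}$. Then there are birational coordinates $(q,p)$ on $X$ such that $\frac12\iota_\xi\omega-\sum p_i\,dq_i$ is the differential of a rational function.
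\end{lemma}
\begin{proof}
Choose birational coordinates $q$ on $X_0$, and linear coordinates $x$ and $w$, of weights $1$ and $2$, on the generic fibre of the attracting set. The form $\frac12\iota_\xi\omega$ is a regular primitive of $\omega$ of weight $2$. It can therefore be written as
$$\sum p_i\,dq_i+\sum a_{jk}(q)\,x_j\,dx_k+\sum b_j(q)\,dw_j,$$
where each $p_i$ is the sum of a linear form in $w$ and a quadratic form in $x$ over $K(q)$. Subtracting exact forms of weight $2$, we may assume that $b=0$ and that $a$ is skew-symmetric. Since $\omega$ is nondegenerate at $x=w=0$, the matrices $a$ and $\partial p/\partial w$ are invertible.

A linear change of the $x_j$ over $K(q)$ brings $a$ to the standard form, and alters the $p_i$ only by quadratic forms in $x$. Modulo exact forms we are left with $\sum p_i\,dq_i+\sum x_{2j}\,dx_{2j-1}$, and $(q,x,p)$ are birational coordinates on $X$.
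\end{proof}

Suppose now that a quasi-projective twistor space $Z$ carries commuting fibrewise actions of $\Gm$ and $SU(2)$. Assume that the first, denoted by $\kappa$, satisfies $\kappa(t)^\ast\omega=t^2\omega$, and that the second preserves $\omega$. Since $C$ has a $K$-point, $SU(2)$ becomes isomorphic to $SL_2$ over $K$. Choose a coroot $\rho$ of this group. Then
$$\alpha(t)=\kappa(t)\rho(t)$$
is an action of $\Gm$ on the generic fibre $Z_K$, defined over $K$.

\begin{corollary}\label{cone}
If $\alpha$ satisfies the assumptions of Lemma \ref{BBlemma}, then $Z$ has rational Darboux coordinates of the second kind.
\end{corollary}
\begin{proof}
Let $\xi_\kappa$ and $\xi_\rho$ generate $\kappa$ and $\rho$. The form $\theta_0=\frac12\iota_{\xi_\kappa}\omega$ is regular on all of $Z$, and $d\theta_0=\omega$. It is $SU(2)$-invariant, so $\iota_{\xi_\rho}\omega=-d(\theta_0(\xi_\rho))$. The lemma therefore gives coordinates with $\sum p_i\,dq_i+dF=\theta_0$, and we can take $F_D=F$ for every $D$.
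\end{proof}

As a first application, let $\g$ be a compact simple Lie algebra and $\oO\subset\g^\cx$ a nonzero nilpotent orbit, with Kronheimer's metric. Its twistor space is the subvariety $\oO(2)$ of $\g\otimes\sO(2)$, with the Kirillov--Kostant--Souriau form \cite{Kr,Sw}. The orbit is determined by a homomorphism $\mathfrak{su}(2)\to\g$. Over $K$ this yields a Jacobson--Morozov grading $\g_K=\bigoplus\g_i$ and a point $x_0\in\g_2$ of $Z_K$. Recall that $\oO$ is \emph{even} if $\g_i=0$ for odd $i$, and has \emph{height $2$} if $\g_i=0$ for $i>2$. The regular orbit is even, and the minimal orbit has height $2$.

\begin{theorem}\label{orbits}
If $\oO$ is even or has height $2$, then the complement in $\oO$ of a closed subset of real codimension at least $2$ is a solvable quotient.
\end{theorem}
\begin{proof}
Let $\kappa(t)$ be multiplication by $t^2$. Up to a constant, the regular form $\theta_0$ is given by $\theta_0([a,x])=\langle x,a\rangle$.

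If $\oO$ is even, let $N_-$ be the unipotent group with Lie algebra $\g_{<0}$. The map $N_-\times\g_{>0}\dashrightarrow Z_K$, $(g,x)\mapsto\operatorname{Ad}_gx$, is birational, since it is the restriction of the Jacobson--Morozov resolution to the big cell. It pulls $\theta_0$ back to $\langle x,g^{-1}dg\rangle$, the tautological form on the cotangent bundle of the affine space $N_-$. This gives Darboux coordinates of the second kind.

If $\oO$ has height $2$, choose $\rho$ so that $\alpha$ has weight $2-i$ on $\g_i$. The fixed locus in $Z_K$ is an open subset of $\g_2$ containing $x_0$, and the tangent space $[\g_K,x_0]$ lies in $\g_0\oplus\g_1\oplus\g_2$. Hence Corollary \ref{cone} applies. In both cases we conclude by Theorem \ref{general}.
\end{proof}

\section{Instantons}

Let $G$ be a compact simply connected simple Lie group with dual Coxeter number $h^\vee$. We denote by $\sM_{G,k}$ the moduli space of $G$-instantons of charge $k\geq1$ on $\oR^4$, framed at infinity, with its hyperk\"ahler $L^2$-metric. We denote by $X_{G,k}$ the complex moduli space of $G^\cx$-bundles of charge $k$ on $\oP^2$, trivialised on the line at infinity. We need the following known facts.
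\begin{itemize}
\item[(1)] $\sM_{SU(r),k}$ is the hyperk\"ahler quotient of the regular part of the flat ADHM space by $U(k)$. For each complex structure it is $X_{SU(r),k}$, the quotient by $GL(k,\cx)$ of the set of stable and costable solutions of
\begin{equation}\label{ADHM}
[B_1,B_2]+ij=0,
\end{equation}
where $B_1,B_2\in\operatorname{End}(\cx^k)$, $i:\cx^r\to\cx^k$ and $j:\cx^k\to\cx^r$ \cite{Don,Mac}.
\item[(2)] For any $G$, passing to the underlying holomorphic bundle identifies $\sM_{G,k}$ with $X_{G,k}$ \cite{Don,Ban}.
\item[(3)] $X_{G,k}$ is a smooth irreducible quasi-affine variety of dimension $2kh^\vee$. Its tangent space at a bundle $P$ is $H^1(\oP^2,\operatorname{ad}P(-1))$. An inclusion $G\subset SU(r)$ induces a closed embedding $X_{G,k}\subset X_{SU(r),k'}$ (\cite{BFG}; see also \cite[\S\S1.1, 2]{BFN}).
\end{itemize}

\begin{proposition}\label{algebraic}
The twistor space $Z_{G,k}$ of $\sM_{G,k}$ is a quasi-projective algebraic twistor space. The dilations of $\oR^4$, its triholomorphic rotations, and the changes of framing induce an algebraic fibrewise action of $\Gm\times SU(2)\times G$ on $Z_{G,k}$. The first factor acts on $\omega$ with weight $2$, and the other two preserve it.
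\end{proposition}
\begin{proof}
For $SU(r)$ this follows from (1). The twistor space is the fibrewise reduction of a real vector bundle of type $1$, and the dilation $\kappa(t)$ multiplies $(B_1,B_2,i,j)$ by $t$. Over $\cx$ it is the bundle with fibre $X_{SU(r),k}$ associated to $\sO_{\oP^1}(1)$ and $\kappa$.

In general choose $G\subset SU(r)$. Then $\sM_{G,k}$ is a hyperk\"ahler submanifold of $\sM_{SU(r),k'}$, up to a constant factor in the metric. By (2) and (3), its twistor space is the algebraic subbundle of $Z_{SU(r),k'}$ with fibre $X_{G,k}$. This subvariety is preserved by the real structure, so it is defined over $\oR$. It inherits the form $\omega$ and the group action.
\end{proof}

Let $SU(2)\subset G$ be the subgroup corresponding to the highest root. It has Dynkin index $1$, and under it
\begin{equation}\label{decomp}
\g^\cx\simeq\mathfrak{sl}(2,\cx)\oplus(\cx^2\otimes\mathfrak m)\oplus\mathfrak c,
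\end{equation}
where $\mathfrak m$ and $\mathfrak c$ are trivial representations. We let $SU(2)$ act on $Z_{G,k}$ simultaneously by rotations of $\oR^4$ and by changes of framing through this subgroup. Extension of the structure group gives an equivariant inclusion $Z_{SU(2),k}\subset Z_{G,k}$, defined over $\oR$, whose fibres are symplectic subvarieties. Let $\alpha=\kappa\rho$ be the action on $(Z_{G,k})_K$ defined in \S4.

\begin{lemma}\label{fixed}
The fixed locus of $\alpha$ has a $K$-rational component along which all tangent weights lie in $\{0,1,2\}$.
\end{lemma}
\begin{proof}
Let $\sA$ be the generic fibre of the flat ADHM twistor space for $SU(2)$. It is a vector space over $K$, with commuting actions of $U(k)$ and $\alpha$. After extending scalars to $K\otimes\cx$, it becomes the space of quadruples $(B_1,B_2,i,j)$, and we may take $\rho$ to be diagonal. Write $i_1,i_2$ for the columns of $i$ and $j_1,j_2$ for the rows of $j$. With a suitable numbering, $\alpha$ has weight $0$ on $B_1,i_1,j_2$ and weight $2$ on $B_2,i_2,j_1$.

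The fixed subspace $\sA_0\subset\sA$ is defined over $K$, and all its points satisfy \eqref{ADHM}. Let $R$ be the graded $K$-algebra of $U(k)$-invariant polynomials on $\sA_0$. By classical invariant theory, $R\otimes\cx$ is the polynomial algebra on
$$\tr B_1^a\quad(1\leq a\leq k),\qquad j_2B_1^ai_1\quad(0\leq a\leq k-1).$$
A minimal set of homogeneous generators of $R$ remains minimal after extension of scalars. It therefore has $2k$ elements, and $\Spec R$ is an affine space over $K$.

A point of $\sA_0$ is stable and costable if and only if $\det(j_2B_1^{a+b}i_1)_{0\leq a,b<k}\neq0$. Such points have free closed orbits, and these orbits form a nonempty open subset $X_0$ of $\Spec R$. Thus the $K$-rational variety $X_0$, of dimension $2k$, maps injectively to the fixed locus of $\alpha$.

We compute the weights at a geometric point of $X_0$, given by a rank $2$ bundle $\sI$ on $\oP^2$. By \eqref{decomp} and the vanishing of $H^1(\sO_{\oP^2}(-1))$, the tangent space is
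$$T_{\sI}X_{SU(2),k}\oplus\bigl(H^1(\sI(-1))\otimes\mathfrak m\bigr).$$
The first summand is a subquotient of $\sA$, so its weights are $0$ and $2$. They are paired by $\omega$, and hence each has multiplicity $2k$.

Since $\alpha$ fixes the ADHM data of $\sI$, and not merely their orbit, the monad
$$\cx^k\otimes\sO(-1)\to(\cx^k\oplus\cx^k\oplus\cx^2)\otimes\sO\to\cx^k\otimes\sO(1)$$
is equivariant, with $\Gm$ acting by a scalar on each copy of $\cx^k$. Now $H^1(\sI(-1))$ is the last of these copies, and $\rho$ acts trivially on $\mathfrak m$. Therefore $\alpha$ acts on the second summand with a single weight. As a representation, this summand is isomorphic to the symplectic complement of the first one. It thus carries a nondegenerate form of weight $2$, and so, unless it is zero, its weight is $1$.

In particular the fixed locus, which is smooth, has dimension $2k$ along the image of $X_0$. Hence $X_0$ is birational to one of its components.
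\end{proof}

Combining these results, we obtain:

\begin{theorem}\label{main}
Let $G$ be any compact simply connected simple Lie group and let $k\geq1$. There exist a split solvable group $H$ of affine hyperk\"ahler transformations of a finite-dimensional flat space $\oH^{N,N}$, a moment map $\mu$, an $H$-invariant open subset $U\subset\oH^{N,N}$, and a closed subset $S\subset\sM_{G,k}$ of codimension at least $2$, such that
$$\sM_{G,k}\backslash S\simeq\bigl(\mu^{-1}(0)\cap U\bigr)/H$$
as hyperk\"ahler manifolds. The action on $\mu^{-1}(0)\cap U$ is free and proper, and the metric is nondegenerate on its orbits.
\end{theorem}
\begin{proof}
By Proposition \ref{algebraic}, Lemma \ref{fixed} and Corollary \ref{cone}, $Z_{G,k}$ has rational Darboux coordinates of the second kind. The manifold $\sM_{G,k}$ is a connected open subset of $M(Z_{G,k})$, so Theorem \ref{general} applies.
\end{proof}

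\begin{remark}
Any path in $\sM_{G,k}$ with endpoints outside $S$ can be moved off $S$ with an arbitrarily small change of length. The quotient therefore has the same metric completion as the whole of $\sM_{G,k}$. The instanton represented by a point of $\mu^{-1}(0)\cap U$ is found by evaluating the corresponding section of $\sP$ at one point of $C(\cx)$ and projecting it to $X_{G,k}$.
\end{remark}

\begin{remark}\label{limits}
The construction depends on the choices made in \S3. We have not estimated $N$, and we do not claim that $G$ acts on $\oH^{N,N}$. Nor do we know whether, for exceptional $G$, the set $S$ can be made empty by allowing nonreductive groups which are not solvable.
\end{remark}

\end{document}
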